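\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\hh}{\tfrac12}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Bounding $S(t)$ and $S_1(t)$]{Bounding $S(t)$ and $S_1(t)$ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\pi S(t)$ for the argument of $\zeta(\frac12+it)$. Carneiro, Chandee, and Milinovich showed that the Riemann hypothesis implies
\[
|S(t)|\le\left(\tfrac14+o(1)\right)\tfrac{\log t}{\log\log t}.
\]
We give a short proof of their theorem, with their error term, that needs neither extremal functions nor the explicit formula. One application of the maximum principle shows that a suitable small power of $\zeta(s)$ stays in the disc $|w-1|\le1$, so that its argument is at most $\pi/2$ in absolute value. The same lemma gives their bounds for $S_1(t)=\int_0^tS(u)\dd u$.
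\end{abstract}

\maketitle

\section{Introduction}

Let $\zeta(s)$ be the Riemann zeta-function. When $t>0$ is not the ordinate of one of its zeros, put
\[
S(t)=\frac1\pi\arg\zeta\big(\hh+it\big),
\]
where the argument vanishes at $s=2$ and varies continuously along the polygonal path with vertices $2$, $2+it$, $\frac12+it$. At an ordinate, $S(t)$ is the mean of its two one-sided limits. This function is the oscillating term in the Riemann--von Mangoldt formula for the number of zeros up to height $t$. We also consider its integral
\[
S_1(t)=\int_0^tS(u)\dd u.
\]

In 1924, Littlewood \cite{L} deduced from the Riemann hypothesis (RH) that $S_1(t)\ll\log t/(\log\log t)^2$ and that
\[
|S(t)|\le\big(C+o(1)\big)\frac{\log t}{\log\log t}
\]
for some constant $C$. The values $C=1.119$ and $C=0.67$ are due to Ramachandra and Sankaranarayanan and to Fujii, respectively (see the account in \cite{CCM}). Goldston and Gonek \cite{GG} reached $C=\frac12$ by inserting the Beurling--Selberg majorants and minorants of an interval into the Guinand--Weil explicit formula, and Chandee and Soundararajan \cite{CS} adapted this method to $|\zeta(\frac12+it)|$. Carneiro, Chandee, and Milinovich \cite{CCM} then established the two theorems below, of which the second is their main result. Our purpose is to prove both in a simpler way.

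\begin{theorem}\label{thS1}
Assume RH. As $t\to\infty$,
\[
-\left(\frac{\pi}{24}+o(1)\right)\frac{\log t}{(\log\log t)^2}\le S_1(t)\le\left(\frac{\pi}{48}+o(1)\right)\frac{\log t}{(\log\log t)^2},
\]
with each $o(1)$ of size $O(\log\log\log t/\log\log t)$.
\end{theorem}

\begin{theorem}\label{thS}
Assume RH. As $t\to\infty$,
\[
|S(t)|\le\frac14\,\frac{\log t}{\log\log t}+O\left(\frac{\log t\,\log\log\log t}{(\log\log t)^2}\right).
\]
\end{theorem}

The proofs in \cite{CCM} rest on extremal functions of exponential type from \cite{CL,CLV}. The simplest earlier proof of Theorem \ref{thS} that we know was found afterwards by the same authors \cite{CCM2}. It combines the Beurling--Selberg functions for $[-t,t]$, the explicit formula, the zero-counting formula, and an estimate for a sum over prime powers, and it does not treat $S_1(t)$. Using a finer analysis of extremal functions and prime sums, Carneiro, Chirre, and Milinovich \cite{CChM} later removed the factor $\log\log\log t$ from the error terms. We prove the theorems as stated in \cite{CCM}, without that refinement.
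\smallskip

Our argument uses none of these tools, nor the Hadamard product. Instead we show, for an exponent $\delta\sim2\log\log t/\log t$, that
\begin{equation}\label{disc}
\big|\zeta(\sigma+it)^{\delta}-1\big|\le1
\end{equation}
from $\sigma=\frac12$ to just beyond $\sigma=1$. The non-zero points of the disc $|w-1|\le1$ have positive real part, so $|\pi\delta S(t)|\le\pi/2$, which is Theorem \ref{thS}. In Lemma \ref{key} the radius of the disc decays exponentially in $\sigma-\frac12$, and integrating this gives Theorem \ref{thS1}. Apart from RH, the proof of the lemma needs only the Euler product, the functional equation with Stirling's formula, and a trivial bound for $\zeta(s)$.
\smallskip

The model for \eqref{disc} is a theorem of Marx \cite{M} and Strohh\"acker \cite{St} on starlike functions. The method of proof, which is to inspect the logarithmic derivative at a point of maximum modulus, is that of the Clunie--Jack lemma \cite{J}. We describe these sources in Section \ref{SecMax}. We have not found them applied to this problem before.

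\section{Preliminary results}

We assume RH from now on and write $s=\sigma+i\tau$. The quadrant $\sigma>\frac12$, $\tau>0$ then contains no zero or pole of $\zeta(s)$. Let $\log\zeta(s)$ be the analytic branch in this quadrant that is given by the Euler product when $\sigma>1$. It continues analytically across every point $\frac12+i\tau$, $\tau>0$, that is not a zero, and at such a point its imaginary part is $\pi S(\tau)$. For $\delta>0$ we set
\[
\zeta(s)^\delta=\exp\big(\delta\log\zeta(s)\big),
\]
with the value $0$ at the zeros. Since $|\zeta(s)^\delta|=|\zeta(s)|^\delta$, this function is continuous for $\sigma\ge\frac12$, $\tau>0$. This is our only use of RH.
\smallskip

We need two trivial estimates. The Euler product gives
\begin{equation}\label{euler}
|\log\zeta(s)|\le\log\zeta(\sigma)\le\log\frac{\sigma}{\sigma-1}\qquad(\sigma>1),
\end{equation}
and the formula $\zeta(s)=\frac{s}{s-1}-s\int_1^\infty\{u\}u^{-s-1}\dd u$ gives
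\begin{equation}\label{trivial}
\zeta(s)\ll\tau\qquad\big(\hh\le\sigma\le2,\ \tau\ge1\big).
\end{equation}
The functional equation enters through the following classical identity.

\begin{lemma}\label{FE}
If $\tau\ge1$ and $\zeta(\frac12+i\tau)\ne0$, then
\[
-2\re\frac{\zeta'}{\zeta}\big(\hh+i\tau\big)=\log\frac{\tau}{2\pi}+O\Big(\frac1\tau\Big).
\]
\end{lemma}

\begin{proof}
The function $\pi^{-s/2}\Gamma(s/2)\zeta(s)$ is real on the critical line, so its logarithmic derivative is purely imaginary there. The left-hand side therefore equals $\re\frac{\Gamma'}{\Gamma}\big(\frac14+\frac{i\tau}{2}\big)-\log\pi$, and Stirling's formula finishes the proof.
\end{proof}

For Theorem \ref{thS1} only, we also use Littlewood's unconditional formula \cite[Theorem 9.9]{T}
\begin{equation}\label{LittleS1}
S_1(t)=\frac1\pi\int_{1/2}^{2}\log|\zeta(\sigma+it)|\dd\sigma+O(1)\qquad(t\ge2).
\end{equation}

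\section{Bounding $S_1(t)$ and $S(t)$: Proofs of Theorems \ref{thS1} and \ref{thS}}

Given $t$, put
\begin{equation}\label{params}
\ell=\log\log t,\qquad a=\frac12+\frac1\ell,\qquad\lambda=2\ell-4\log\ell,\qquad\delta=\frac{\lambda-1}{\log t}.
\end{equation}
We take $t$ large, so that in particular $a<1$, $2<\lambda<2\ell$, and $0<\delta<1$. On the line $\sigma=\frac12+a$, the bound \eqref{euler} yields
\begin{equation}\label{small}
\delta\,\big|\log\zeta\big(\hh+a+i\tau\big)\big|\le\frac{2\ell\log(\ell+1)}{\log t}=o(1).
\end{equation}
Both theorems come from the next lemma, whose proof is given in Section \ref{SecMax}.

\begin{lemma}\label{key}
Assume RH. If $t$ is sufficiently large and $0\le x\le a$, then
\[
\big|\zeta\big(\hh+x+it\big)^{\delta}-1\big|\le e^{-\lambda x}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thS1}]
For $0<x\le a$, Lemma \ref{key} and the triangle inequality give
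\[
\log\big(1-e^{-\lambda x}\big)\le\delta\log\big|\zeta\big(\hh+x+it\big)\big|\le\log\big(1+e^{-\lambda x}\big).
\]
The lower bound is negative and the upper bound is positive for all $x>0$. Expanding the logarithms shows that their integrals over $(0,\infty)$ are $-\pi^2/(6\lambda)$ and $\pi^2/(12\lambda)$. By \eqref{euler}, the range $\frac12+a\le\sigma\le2$ contributes $O(1)$ to \eqref{LittleS1}. Hence
\[
-\frac{\pi}{6\lambda\delta}+O(1)\le S_1(t)\le\frac{\pi}{12\lambda\delta}+O(1).
\]
This is the theorem, because \eqref{params} gives
\[
\frac1{\lambda\delta}=\frac{\log t}{4\ell^2}\left(1+O\Big(\frac{\log\ell}{\ell}\Big)\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thS}]
Suppose first that $t$ is not the ordinate of a zero. Then $\theta(x)=\delta\im\log\zeta(\frac12+x+it)$ is continuous on $[0,a]$. By Lemma \ref{key} it is an argument of a non-zero point of the disc $|w-1|\le1$, so it never equals $\pm\pi/2$. By \eqref{small} we have $|\theta(a)|<\pi/2$, and hence $|\theta(0)|<\pi/2$. Since $\theta(0)=\pi\delta S(t)$, we conclude that
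\[
|S(t)|\le\frac1{2\delta}=\frac{\log t}{4\ell-8\log\ell-2}=\frac{\log t}{4\ell}+O\left(\frac{\log t\,\log\ell}{\ell^2}\right).
\]
As $\delta$ is a continuous function of $t$, the bound extends to the ordinates on taking one-sided limits.
\end{proof}

\noindent{\it Remark.} In polar coordinates the disc $|w-1|\le1$ is $r\le2\cos\theta$. The case $x=0$ of Lemma \ref{key} therefore bounds the modulus and the argument jointly:
\[
\big|\zeta\big(\hh+it\big)\big|\le\big(2\cos(\pi\delta S(t))\big)^{1/\delta}.
\]
Replacing the cosine by $1$, we recover the theorem of Chandee and Soundararajan \cite{CS},
\[
\log\big|\zeta\big(\hh+it\big)\big|\le\frac{\log2}{2}\,\frac{\log t}{\log\log t}+O\left(\frac{\log t\,\log\log\log t}{(\log\log t)^2}\right).
\]

\section{The maximum principle}\label{SecMax}

It remains to prove Lemma \ref{key}. We first indicate where the ideas come from. None of the results quoted in the next subsection is needed in the proof.

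\subsection{Starlike functions and the Clunie--Jack lemma}
The Marx--Strohh\"acker theorem \cite{M,St} implies that a starlike function $f(z)=z+\cdots$ on the unit disc satisfies $|\sqrt{z/f(z)}-1|<1$. For example, if $P$ is a polynomial of degree $n$ with $P(0)=1$ and all its zeros on the unit circle, then $zP(z)^{-2/n}$ is starlike, and so $|P(z)^{1/n}-1|<1$ for $|z|<1$. Lemma \ref{key} is an analogue for $\zeta(s)$, with the critical line in place of the circle.
\smallskip

A standard route to such inequalities, developed systematically by Miller and Mocanu \cite{MM}, is a lemma published by Jack \cite{J} and attributed by him to Clunie. It rests on the observation that, at a boundary point where the modulus of an analytic function is largest, the logarithmic derivative in the outward direction is real and non-negative. Below we compare this with Lemma \ref{FE}. Applying the maximum principle to $\log\zeta(s)$ under RH goes back to Littlewood (see \cite[Theorem 14.2]{T}), and the factor $e^{z^2}$ is a familiar way of localizing such arguments.

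\subsection{Proof of Lemma \ref{key}}
On the rectangle
\[
R=\{z=x+iy:\ 0\le x\le a,\ |y|\le t/2\}
\]
define
\[
g(z)=\zeta\big(\hh+it+z\big)^\delta\qquad\text{and}\qquad H(z)=\big(g(z)-1\big)\,e^{\lambda z+z^2}.
\]
It suffices to show that $|H|\le1$ on $R$, since the lemma then follows on taking $z=x$. Suppose instead that $\max_R|H|>1$. As $H$ is continuous on $R$ and analytic inside, the maximum is attained on the boundary. We rule out each side in turn.

\subsubsection*{The right side and the horizontal sides}
Throughout $R$ we have
\[
\big|e^{\lambda z+z^2}\big|\le e^{\lambda a+1-y^2}\le e^{\lambda/2+3-y^2}=\frac{\log t}{\ell^2}\,e^{3-y^2}.
\]
On the side $x=a$, the bound \eqref{small} gives $g-1\ll\ell\log\ell/\log t$, so that $H\ll(\log\ell)/\ell$. On the sides $y=\pm t/2$, the bound \eqref{trivial} gives $g-1\ll t$, so that $H\ll t\,e^{-t^2/4}\log t$. Thus $|H|<1$ on these three sides when $t$ is large.

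\subsubsection*{The left side}
The maximum must therefore occur at a point $iy$ with $|y|<t/2$, and there
\begin{equation}\label{outside}
|g(iy)-1|>e^{y^2}\ge1.
\end{equation}
In particular $g(iy)\ne0$, so $\frac12+i(t+y)$ is not a zero of $\zeta(s)$, and both $g$ and $H$ are analytic and non-zero near $iy$. At this point, maximality gives $\partial_y\log|H|=0$ and $\partial_x\log|H|\le0$. By the Cauchy--Riemann equations,
\[
\frac{H'}{H}(iy)=\frac{g'(iy)}{g(iy)-1}+\lambda+2iy
\]
is then real and non-positive. In other words, $g'(iy)=-(k+2iy)(g(iy)-1)$ for some real $k\ge\lambda$. Dividing by $-g(iy)$ and writing $u=1/g(iy)$, we obtain
\begin{equation}\label{logder}
-\delta\,\frac{\zeta'}{\zeta}\big(\hh+i(t+y)\big)=(k+2iy)(1-u).
\end{equation}

From \eqref{outside} we have $|1-u|^2\ge e^{2y^2}|u|^2\ge(1+2y^2)|u|^2$. Expanding the left-hand side, we find that
\[
\re(1-u)\ge\hh+|yu|^2.
\]
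Consequently, the real part of the right-hand side of \eqref{logder} is at least
\[
\frac k2+k|yu|^2-2|yu|\ \ge\ \frac k2-\frac1k\ >\ \frac{\lambda-1}{2}\ =\ \frac{\delta\log t}{2},
\]
where we completed the square and used $k\ge\lambda>2$. Hence
\[
-2\re\frac{\zeta'}{\zeta}\big(\hh+i(t+y)\big)>\log t.
\]
But $t/2<t+y<3t/2$, so by Lemma \ref{FE} the left-hand side is at most $\log\frac{3t}{4\pi}+O(1/t)$, which is less than $\log t$ for large $t$. This contradiction proves Lemma \ref{key}. \qed

\begin{thebibliography}{99}

\bibitem{CCM} E. Carneiro, V. Chandee, and M. B. Milinovich, \emph{Bounding $S(t)$ and $S_1(t)$ on the Riemann hypothesis}, Math. Ann. \textbf{356} (2013), 939--968; arXiv:1309.1526.

\bibitem{CCM2} E. Carneiro, V. Chandee, and M. B. Milinovich, \emph{A note on the zeros of zeta and $L$-functions}, Math. Z. \textbf{281} (2015), 315--332; arXiv:1503.00955.

\bibitem{CChM} E. Carneiro, A. Chirre, and M. B. Milinovich, \emph{Bandlimited approximations and estimates for the Riemann zeta-function}, Publ. Mat. \textbf{63} (2019), 601--661; arXiv:1710.10362.

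\bibitem{CL} E. Carneiro and F. Littmann, \emph{Bandlimited approximations to the truncated Gaussian and applications}, Constr. Approx. \textbf{38} (2013), 19--57.

\bibitem{CLV} E. Carneiro, F. Littmann, and J. D. Vaaler, \emph{Gaussian subordination for the Beurling--Selberg extremal problem}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3493--3534.

\bibitem{CS} V. Chandee and K. Soundararajan, \emph{Bounding $|\zeta(\frac12+it)|$ on the Riemann hypothesis}, Bull. London Math. Soc. \textbf{43} (2011), 243--250; arXiv:0908.2008.

\bibitem{GG} D. A. Goldston and S. M. Gonek, \emph{A note on $S(t)$ and the zeros of the Riemann zeta-function}, Bull. London Math. Soc. \textbf{39} (2007), 482--486; arXiv:math/0511092.

\bibitem{J} I. S. Jack, \emph{Functions starlike and convex of order $\alpha$}, J. London Math. Soc. (2) \textbf{3} (1971), 469--474.

\bibitem{L} J. E. Littlewood, \emph{On the zeros of the Riemann zeta-function}, Proc. Cambridge Philos. Soc. \textbf{22} (1924), 295--318.

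\bibitem{M} A. Marx, \emph{Untersuchungen \"uber schlichte Abbildungen}, Math. Ann. \textbf{107} (1932), 40--67.

\bibitem{MM} S. S. Miller and P. T. Mocanu, \emph{Differential Subordinations: Theory and Applications}, Marcel Dekker, New York, 2000.

\bibitem{St} E. Strohh\"acker, \emph{Beitr\"age zur Theorie der schlichten Funktionen}, Math. Z. \textbf{37} (1933), 356--380.

\bibitem{T} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
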